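\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BMO}{BMO}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rpl}{\mathbb R^{n+1}_+}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The BMO condition is necessary]{The BMO condition on the anti-symmetric part is necessary for the $A_\infty$ property of elliptic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\divg(A\nabla)$ have real, $t$-independent coefficients in $\Rpl$, $n\ge2$, with a bounded elliptic symmetric part. Hofmann, Li, Mayboroda and Pipher proved that the elliptic measure is $A_\infty$ when the anti-symmetric part of $A$ is in $\BMO$. We prove the converse. If the elliptic measures of $L$ and $L^*$ are non-degenerate and $A_\infty$, uniformly at all scales, then the anti-symmetric part is in $\BMO$, up to a divergence-free matrix, which does not affect $L$. We also show, without $t$-independence, that the $\BMO$ condition is equivalent to the parabolic Harnack inequality, and to a lower bound for the mean exit time from balls. Thus a stationary incompressible drift obeys the scale-invariant theory of Moser and Aronson exactly when it belongs to $\BMO^{-1}$.
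\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

A divergence-free drift is the divergence of an anti-symmetric matrix. An operator $-\Delta+\mathbf b\cdot\nabla$ with $\divg\mathbf b=0$ can therefore be written as $L=-\divg(A\nabla)$, where the symmetric part of $A$ is the identity and the anti-symmetric part may be very large. How large can it be before the classical theory breaks down? Osada \cite{O} obtained Gaussian bounds when it is bounded. Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} proved the Harnack inequality when it is in $\BMO$, that is, when $\mathbf b\in\BMO^{-1}$. Under the same hypothesis, Qian and Xi \cite{QX} proved two-sided Gaussian bounds, Escauriaza and Hofmann \cite{EH} solved the Kato problem, and Li and Pipher \cite{LP} developed the theory of elliptic measure.

Absolute continuity of elliptic measure requires a further hypothesis, and the basic one is that the coefficients be independent of the variable $t$ transversal to the boundary. For bounded coefficients, the $A_\infty$ property is due to Jerison and Kenig \cite{JK} in the symmetric case, to Kenig, Koch, Pipher and Toro \cite{KKPT} in the plane, and to Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP} in general. Hofmann, Li, Mayboroda and Pipher \cite{HLMP} extended it to a $\BMO$ anti-symmetric part. Recently Pasquariello, Pipher and Ulmer \cite{PPU} solved the regularity problem for that class, while Mourgoglou \cite{M} showed that the Neumann problem can fail even for bounded coefficients.

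The $\BMO$ hypothesis is described in \cite{HLMP} as optimal. One reason to expect this is a theorem of Maz'ya and Verbitsky \cite{MV}: it is exactly the condition under which the form of $L$ is bounded on $\dot W^{1,2}$. This shows that the hypothesis is necessary for the known proofs. It does not show that it is necessary for their conclusions, which concern only solutions. Several estimates, such as the maximum principle and Nash's on-diagonal bound, hold uniformly over all incompressible drifts. As far as we know, no converse to the theorems of \cite{SSSZ}, \cite{QX} or \cite{HLMP} has been available. This paper proves such converses, in the case of time-independent coefficients.

Let $A=A^s+A^a$ be a real $N\times N$ matrix on $\R^N$, split into its symmetric and anti-symmetric parts. We assume that for some $\lambda_0\in(0,1)$,
\begin{equation}\label{ell}
\lambda_0|\xi|^2\le A^s(X)\xi\cdot\xi\le\lambda_0^{-1}|\xi|^2\qquad\text{for all }\xi\text{ and a.e. }X.
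\end{equation}
So that weak solutions and elliptic measure have their usual meaning, we also make the qualitative assumption
\begin{equation}\label{qual}
A^a\in\BMO(B)\quad\text{for each ball }B,\text{ with no control on the norm}.
\end{equation}
Every locally bounded matrix satisfies \eqref{qual}. None of our final constants depend on it, and the results have content even for $A^a\in C_0^\infty$. Adding a divergence-free anti-symmetric matrix to $A$ does not change $L$, so the quantity to be estimated is
\[
[A]:=\inf\big\{\|F\|_{\BMO(\R^N)}:\ F\text{ is anti-symmetric},\ \divg F=\divg A^a\big\}.
\]
For $L=-\Delta+\mathbf b\cdot\nabla$ this is a $\BMO^{-1}$ norm of $\mathbf b$.

For $X=(x,t)\in\Rpl$ let $\Delta_X=\{y\in\R^n:|y-x|<t\}$. We write $\omega^X$ and $\omega_*^X$ for the elliptic measures of $L$ and $L^*=-\divg(A^\intercal\nabla)$ in $\Rpl$. Our main result is the following.

\begin{thm}\label{main}
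Let $n\ge2$ and $N=n+1$, and let $A$ be $t$-independent and satisfy \eqref{ell} and \eqref{qual}. The following are equivalent.
\begin{enumerate}[(i)]
\item $[A]<\infty$.
\item There are $C,\vartheta>0$ such that for all $X\in\Rpl$ and all Borel sets $E\subset\Delta_X$,
\[
C^{-1}\Big(\frac{|E|}{|\Delta_X|}\Big)^{1/\vartheta}\le\omega^X(E)\le C\Big(\frac{|E|}{|\Delta_X|}\Big)^{\vartheta},
\]
and the same holds for $\omega_*^X$.
\item There is $c_0>0$ such that $\omega^X(E)\ge c_0$ and $\omega_*^X(E)\ge c_0$ whenever $X\in\Rpl$, $E\subset\Delta_X$ is Borel, and $|E|\ge\frac14|\Delta_X|$.
\end{enumerate}
The constants in each statement are controlled by $n$, $\lambda_0$ and the constants in any other. In (i), the $\BMO$ matrix $F$ can be chosen $t$-independent.
\end{thm}

The implication (i)$\Rightarrow$(ii) is the theorem of \cite{HLMP}, and the new one is (iii)$\Rightarrow$(i). Condition (iii) presupposes no Harnack inequality, no H\"older estimate and no doubling property with uniform constants. The theorem shows that it implies all of them, together with solvability of the Dirichlet problem in some $L^p$.

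The proof passes through an interior result, in which no invariance of the coefficients is assumed. For a ball $B$, let $G_Bf$ be the solution in $W_0^{1,2}(B)$ of $Lv=f$. When $N\ge3$, let $\Gamma$ be the Green function of $L$ in $\R^N$.

\begin{thm}\label{interior}
Let $N\ge2$, and let $A$ satisfy \eqref{ell} and \eqref{qual}. The following are equivalent, with constants controlled as in Theorem \ref{main}.
\begin{enumerate}[(a)]
\item $[A]<\infty$.
\item There is $C$ such that every non-negative weak solution of $\partial_\tau U+LU=0$ in any cylinder $B(X,r)\times(-r^2,r^2)$ satisfies
\[
\sup_{B(X,r/2)\times(-r^2/2,\,-r^2/4)}U\le C\inf_{B(X,r/2)\times(r^2/4,\,r^2/2)}U.
\]
\item There is $c_0>0$ such that
\begin{equation}\label{exit}
G_{B(X,r)}1\,(X)\ge c_0r^2\qquad\text{for all }X\in\R^N,\ r>0.
\end{equation}
\end{enumerate}
If $N\ge3$, they are also equivalent to the following.
\begin{enumerate}[(a),resume]
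\item There is $c_0>0$ such that
\begin{equation}\label{lower}
\Gamma(X,Y)\ge c_0|X-Y|^{2-N}\qquad\text{for all }X\ne Y.
\end{equation}
\end{enumerate}
\end{thm}

The left side of \eqref{exit} is the mean exit time from $B(X,r)$ of the diffusion started at $X$. So an incompressible drift outside $\BMO^{-1}$ must make the diffusion leave some balls in an arbitrarily small fraction of the diffusive time. Since a Gaussian lower bound for the heat kernel implies (d), Aronson's estimates are also equivalent to (a) when $N\ge3$. Theorem \ref{kato} below gives a version which needs only $A^a\in L^2_\loc$.

\begin{re}
Theorem \ref{main} has to be stated in terms of elliptic measure, because the non-tangential $L^p$ estimate alone does not imply (i). Take $L=-\Delta_{x,t}+\partial_{x_1}$, which corresponds to $A^a_{12}=-A^a_{21}=x_2$ and has $[A]=\infty$. The solution with data $f$ is
\[
u(x,t)=\int_0^\infty\frac{t\,e^{-t^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}\,(e^{\tau\Delta}f)(x-\tau e_1)\,d\tau .
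\]
If $|x-x_0|<t$, the last factor is at most $C(1+t/\sqrt\tau)^nMf(x_0-\tau e_1)$ in absolute value. Hence the non-tangential maximal function of $u$ is at most $CM_1(Mf)$, where $M$ is the Hardy--Littlewood maximal operator and $M_1$ is the one acting in $x_1$. This is bounded on $L^p$ for every $p>1$, and the same applies to $L^*$. We do not know whether the hypothesis on $\omega_*$ in (iii) can be dropped.
\end{re}

\section{An overview of the proof of Theorem \ref{main}}

The difficulty is that no cut-off argument gives uniform constants. Multiplying a solution by a function $\chi$ produces the term $A^a\nabla\chi$, and the size of $A^a$ is what we are trying to estimate. The proof therefore uses only positivity, duality, and test functions for which $A^a$ drops out. It has four steps.

The first step converts information on elliptic measure into information on the Green function. Hadamard's variational formula expresses the change in the Green function, when the boundary is moved, as the integral of the product of the Poisson kernels of $L$ and $L^*$. This is the non-symmetric form of the Rellich identity of \cite{JK}, and it is the step which uses $t$-independence.

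\begin{prop}\label{step1}
Under the assumptions of Theorem \ref{main}, condition (iii) implies \eqref{lower}.
\end{prop}

The second step shows that the lower bound for $\Gamma$ implies the matching upper bound. A large drift could in principle carry mass quickly along a thin channel. We rule this out by examining a nearly extremal pair of points.

\begin{prop}\label{step2}
If $N\ge3$, then \eqref{ell}, \eqref{qual} and \eqref{lower} imply \eqref{exit}.
\end{prop}

The last two steps concern the resolvent $(I+s^2L)^{-1}$. Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^N)$.

\begin{defn}\label{resdef}
Let $A$ satisfy \eqref{ell}, with $A^a\in L^2_\loc$. A \emph{resolvent family} for $L$ is a family $(R_s)_{s>0}$ of bounded operators on $L^2$ with the following properties, where $T_s:=s^{-2}(I-R_s)$.
\begin{enumerate}[(R1)]
\item $T_sR_\sigma=R_sT_\sigma$ for all $s,\sigma>0$.
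\item For $f\in L^2$, the function $w=R_sf$ is in $W^{1,2}(\R^N)$, solves $w+s^2Lw=f$ in the sense of distributions, and satisfies $\|w\|^2+\lambda_0s^2\|\nabla w\|^2\le\langle f,w\rangle$.
\item The adjoints $R_s^*$ satisfy (R2) with $L^*$ in place of $L$.
\end{enumerate}
The family is \emph{diffusive}, with constant $c_0$, if
\begin{equation}\label{offdiag}
\|\one_ER_s\one_{E'}\|_{L^2\to L^2}\le c_0^{-1}e^{-c_0\dist(E,E')/s}
\end{equation}
for all measurable sets $E,E'$, and $R_s1=R_s^*1=1$.
\end{defn}

Here (R1) is the resolvent identity. By \eqref{offdiag}, $R_s$ and $R_s^*$ act on functions whose $L^2$ norms on balls grow polynomially, so the last condition makes sense.

\begin{prop}\label{step3}
If \eqref{ell}, \eqref{qual} and \eqref{exit} hold, then $L$ has a diffusive resolvent family.
\end{prop}

\begin{thm}\label{kato}
Let $N\ge2$, and let $A$ satisfy \eqref{ell}, with $A^a\in L^2_\loc$. If $L$ has a diffusive resolvent family with constant $c_0$, then $[A]\le C(N,\lambda_0,c_0)$.
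\end{thm}

To prove Theorem \ref{kato} we reverse the usual logic of the Kato problem. Formally $\langle Lu,v\rangle=\langle\sqrt L\,u,\sqrt{L^*}\,v\rangle$, so the square root estimates for $L$ and $L^*$ imply that the form is bounded. We prove these estimates, in square function form, without knowing that it is bounded. The stopping time argument is that of Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}; see also \cite{HLM}, where Gaussian bounds are used for bounded coefficients. We approximate $u$ by affine functions, rather than $\nabla u$ by constants, and then no bound on the coefficients is needed.

In each of the four statements the new constant depends only on $N$, $\lambda_0$ and the constant in the hypothesis. Below, $c$ and $C$ denote constants of this kind.

\subsection{Reduction of the main theorems to these statements}

If $F\in\BMO$ is anti-symmetric and $\divg F=\divg A^a$, then $A$ and $A^s+F$ define the same form on $C_0^\infty$. By density they have the same solutions, Green functions and elliptic measures.

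\begin{proof}[Proof of Theorem \ref{interior}]
The implication (a)$\Rightarrow$(b) is proved in \cite{SSSZ}. The implication (a)$\Rightarrow$(d) follows by integrating in time the Gaussian lower bound of \cite{QX}. Proposition \ref{step2} gives (d)$\Rightarrow$(c), and Proposition \ref{step3} and Theorem \ref{kato} give (c)$\Rightarrow$(a).

For (b)$\Rightarrow$(c), let $L_B$ be the Dirichlet realization of $L$ in $B=B(X,r)$. Put $U(\cdot,\tau)=e^{-\tau L_B}1$ for $\tau>0$ and $U=1$ for $\tau\le0$. This is a non-negative solution in $B\times\R$. By (b), $U\ge1/C$ on $B(X,r/2)\times(r^2/4,r^2/2)$. Since $G_B1=\int_0^\infty U\,d\tau$, we obtain \eqref{exit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii). Proposition \ref{step1} and Theorem \ref{interior} show that (iii) implies (i).

Assume (i), and choose an anti-symmetric $F\in\BMO(\R^{n+1})$ with $\divg F=\divg A^a$. The averages $F_h=h^{-1}\int_0^hF(x,t+\tau)\,d\tau$ have the same divergence and no larger $\BMO$ norm. After subtracting constant anti-symmetric matrices, a subsequence converges weakly in $L^2_\loc$ as $h\to\infty$. Averages of a $\BMO$ function over translates of a ball grow at most logarithmically, so
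\[
\partial_tF_h=h^{-1}\big(F(x,t+h)-F(x,t)\big)\to0\quad\text{in }L^1_\loc.
\]
The limit is therefore $t$-independent, and we may assume that $F$ is.

Now \cite[Theorem 2.1]{HLMP} applies to $A^s+F$ and its transpose. It states that the elliptic measure with pole at the corkscrew point of a cube is $A_\infty$ on that cube, with constants depending only on $n$, $\lambda_0$ and $\|F\|_{\BMO}$. Together with Harnack's inequality and the bound $\omega^X(\Delta_X)\ge c$ from \cite{LP}, this is (ii).
\end{proof}

\section{Technical tools}

\subsection{The local theory}

Assume \eqref{ell} and \eqref{qual}, and put $\fa(u,v)=\int A\nabla u\cdot\nabla v$. The product of $A^a$ with a smooth cut-off is in $\BMO(\R^N)$. Hence the results of \cite{SSSZ,LP} apply on every bounded set, with constants depending on the set but uniform over the balls contained in it. We call such constants \emph{local}, and use them only qualitatively. We need the following facts, for a bounded Lipschitz domain $D$.

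\begin{enumerate}[(L1)]
\item The form $\fa$ is bounded and coercive on $W_0^{1,2}(D)$. Its anti-symmetric part is the pairing of $A^a$ with the Hardy space functions $\partial_ju\,\partial_iv-\partial_iu\,\partial_jv$ (see \cite{CLMS}). It therefore vanishes when $\nabla u$ and $\nabla v$ are parallel almost everywhere. In particular, the comparison principle holds for $L$ and for $I+s^2L$. The solution $G_Df\in W_0^{1,2}(D)$ of $Lv=f$ is continuous on $\overline D$ when $f$ is bounded.

\item With local constants, solutions satisfy the Caccioppoli and H\"older estimates, in the interior and near a flat piece of the boundary on which they vanish. Non-negative solutions satisfy Harnack's inequality and Carleson's estimate. The latter bounds a solution which vanishes on a surface ball, in the concentric half-ball of half the radius, by a multiple of its value at the corkscrew point.

\item For $N\ge3$, $G_D$ has a kernel $\Gamma_D\ge0$, and the kernel for $L^*$ is $\Gamma_D(Y,X)$. The elliptic measure $\omega^Y_{*,D}$ of $L^*$ satisfies
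\begin{equation}\label{riesz}
\int_DA\nabla\Gamma_D(\cdot,Y)\cdot\nabla\phi=-\int_{\partial D}\phi\,d\omega^Y_{*,D}
\end{equation}
for all $\phi\in C_0^\infty(\R^N)$ vanishing near $Y$.
\end{enumerate}

\subsection{Estimates which hold for every drift}

The next lemma is classical and goes back to Stampacchia \cite{S}. Its uniformity over incompressible flows was exploited in \cite{BKNR}.

\begin{lem}\label{univ}
With $C=C(N,\lambda_0)$, we have $G_{B(X,r)}1\le Cr^2$. If $N\ge3$, then $G_D\one_E\le C|E|^{2/N}$ for every $D$ and every measurable $E\subset D$.
\end{lem}

\begin{proof}
Let $v=G_D\one_E$ and $k\ge0$. Testing with $(v-k)_+$ gives
\[
\lambda_0\|\nabla(v-k)_+\|^2\le\int_E(v-k)_+.
\]
By Sobolev's inequality, $\Phi(k):=\int(v-k)_+$ satisfies $\Phi(k)\le C|\{v>k\}|^{1+2/N}$. Since $|\{v>k\}|=-\Phi'(k)$, integrating this differential inequality yields
\[
\sup v\le k+C|\{v>k\}|^{2/N}.
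\]
Taking $k=0$ gives the first claim. If $N\ge3$, the energy estimate with $k=0$ gives $\|v\|_{L^{2N/(N-2)}}\le C|E|^{(N+2)/2N}$. Thus $|\{v>k\}|\le C|E|$ for $k=|E|^{2/N}$, and the second claim follows.
\end{proof}

\subsection{Green functions and elliptic measure in unbounded domains}

Let $N\ge3$. The Green function $\Gamma$ of $\R^N$ is the increasing limit of $\Gamma_D$ as $D$ exhausts $\R^N$, and we write $Gf=\int\Gamma(\cdot,Y)f(Y)\,dY$. Lemma \ref{univ} for $L^*$ gives $\int_E\Gamma(X,Y)\,dX\le C|E|^{2/N}$. Consequently
\begin{equation}\label{weak}
|\{X:\Gamma(X,Y)>a\}|\le Ca^{-N/(N-2)},\qquad a>0.
\end{equation}
By (L2), $\Gamma$ is finite off the diagonal, where it solves $L$ in $X$ and $L^*$ in $Y$. Harnack's inequality in $B(X,|X-Y|/2)$ also shows that
\begin{equation}\label{mdef}
m(X,Y):=\Gamma(X,Y)|X-Y|^{N-2}\quad\text{is bounded on bounded sets}.
\end{equation}
For a ball $B$ and $E\subset B$, the maximum principle gives
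\begin{equation}\label{localize}
G_B\one_E\ge G\one_E-\max_{\partial B}G\one_E\qquad\text{in }B.
\end{equation}

In the same way, the Green function $g\le\Gamma$ of $\Rpl$ is the increasing limit of the Green functions of the half-balls $D_\rho=B(0,\rho)\cap\Rpl$. As in \cite{HLMP}, $\omega^X$ is the increasing limit of the restrictions of $\omega^X_{D_\rho}$ to the flat part of $\partial D_\rho$. By monotonicity, these limits do not depend on the exhaustion. We write $k^X$ and $k_*^X$ for the densities of the absolutely continuous parts of $\omega^X$ and $\omega_*^X$.

\subsection{Two results from harmonic analysis}

We use the divergence-free case of the characterization of form boundedness in \cite{MV}.

\begin{thm}[Maz'ya--Verbitsky]\label{MV}
Let $N\ge2$, and let $H\in L^1_\loc(\R^N)$ be an anti-symmetric matrix such that
\[
\Big|\int H\nabla u\cdot\nabla v\Big|\le K\|\nabla u\|\,\|\nabla v\|\qquad\text{for all }u,v\in C_0^\infty(\R^N).
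\]
Then $\divg H=\divg F$ for an anti-symmetric $F$ with $\|F\|_{\BMO}\le C(N)K$.
\end{thm}

For a cube $P$ of side $\ell=\ell(P)$, let $(f)_P$ denote the average of $f$. The divergence theorem and the trace inequality give
\begin{equation}\label{trace}
|P|\,|(\nabla f)_P|^2\le C\ell^{-2}\|f\|_{L^2(P)}^2+C\ell^{-1}\|f\|_{L^2(P)}\|\nabla f\|_{L^2(P)}.
\end{equation}
Let $a_Pu$ be the affine function with average $(u)_P$ on $P$ and gradient $(\nabla u)_P$. The following is a form of Dorronsoro's theorem \cite{D}.

\begin{lem}\label{dorr}
For $u\in W^{1,2}(\R^N)$ and $j\ge1$,
\[
\sum_{P\text{ dyadic}}\ell(P)^{-2}\|u-a_Pu\|^2_{L^2(2^jP)}\le C2^{Cj}\|\nabla u\|^2,\qquad C=C(N).
\]
\end{lem}

\begin{proof}
Let $S_\ell(u)^2$ be the part of the sum with $\ell(P)=\ell$, so that $S_\ell$ is a seminorm. Two applications of Poincar\'e's inequality give $S_\ell(u)\le C2^{Cj}\ell\|\nabla^2u\|$. By \eqref{trace},
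\[
S_\ell(u)^2\le C2^{Cj}\big(\ell^{-2}\|u\|^2+\ell^{-1}\|u\|\,\|\nabla u\|\big).
\]
If $u=\sum_iu_i$ is a Littlewood--Paley decomposition, with $u_i$ at frequency $2^i$, it follows that
\[
S_\ell(u_i)\le C2^{Cj}\min\big(2^i\ell,(2^i\ell)^{-1/2}\big)\|\nabla u_i\|.
\]
Now sum in $i$ and apply Young's inequality.
\end{proof}

\section{From elliptic measure to the Green function}

In this section $A$ is $t$-independent, $N=n+1\ge3$, and $e=(0,1)$ is the vertical unit vector.

\subsection{The normal derivative of the Green function}

\begin{lem}\label{normal}
Let $Y\in\Rpl$. For almost every $y\in\R^n$,
\[
\liminf_{h\to0+}\ h^{-1}g\big((y,h),Y+he\big)\ge\lambda_0k_*^Y(y).
\]
\end{lem}

\begin{proof}
For $Z$ outside a fixed small ball about $Y$, the function $g(Z,\cdot)$ is a positive solution of $L^*$ in that ball. By (L2), $g(Z,Y+he)/g(Z,Y)\to1$ uniformly in such $Z$. So we may replace $Y+he$ by $Y$.

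Fix $\rho$ with $Y\in D_\rho$, and put $v=\Gamma_{D_\rho}(\cdot,Y)\le g(\cdot,Y)$. Let $\kappa$ be the density of the absolutely continuous part of $\omega^Y_{*,D_\rho}$ on the flat boundary. As $\rho\to\infty$, $\kappa$ increases to $k_*^Y$ almost everywhere. It therefore suffices to prove that
\[
\liminf_{h\to0+}v(y,h)/h\ge\lambda_0\kappa(y)\qquad\text{for a.e. }|y|<\rho.
\]

Let $y$ be an $L^2$ Lebesgue point of $A$, and a Lebesgue point of $\kappa$ at which the singular part of $\omega^Y_{*,D_\rho}$ has density zero. Suppose that $v(y,h_j)/h_j\to l<\infty$ for some $h_j\to0$. Set
\[
v_j(x,t)=h_j^{-1}v(y+h_jx,h_jt),\qquad A_j(x)=A(y+h_jx).
\]
The local constants of the $A_j$ are bounded, and $v_j(0,1)\to l$. By (L2), a subsequence of $v_j$ converges uniformly and weakly in $W^{1,2}$ on bounded subsets of $\Rpl$. Since $A_j\to A(y)$ in $L^2_\loc$, the limit is a non-negative solution of a constant coefficient equation in $\Rpl$, and it vanishes on the boundary. It is thus equal to $lt$.

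Passing to the limit in the rescaled form of \eqref{riesz}, we find for $\phi\in C_0^\infty(\R^{n+1})$ that
\[
-\kappa(y)\int_{\R^n}\phi(x,0)\,dx=l\int_{\Rpl}A(y)e\cdot\nabla\phi=-l\,\big(A(y)e\cdot e\big)\int_{\R^n}\phi(x,0)\,dx.
\]
Hence $l=\kappa(y)/(A^s(y)e\cdot e)\ge\lambda_0\kappa(y)$.
\end{proof}

\subsection{Hadamard's inequality}

\begin{lem}\label{hadamard}
For distinct $X,Y\in\Rpl$, the function $s\mapsto g(X+se,Y+se)$ is non-decreasing on $[0,\infty)$. Its lower right derivative at $s$ is at least
\[
\lambda_0\int_{\R^n}k^{X+se}(y)\,k_*^{Y+se}(y)\,dy.
\]
\end{lem}

\begin{proof}
It suffices to consider increments at $s=0$. By $t$-independence, $g(\cdot+he,\cdot+he)$ is the Green function of $\{t>-h\}$. Let $X,Y\in D_\rho$, and let $D'$ be a bounded Lipschitz subdomain of $\{t>-h\}$ containing $\overline{D_\rho}$. The difference of the Green functions of $D'$ and $D_\rho$ is a solution in $D_\rho$, continuous up to the boundary. Therefore
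\[
\Gamma_{D'}(X,Y)=\Gamma_{D_\rho}(X,Y)+\int_{\partial D_\rho}\Gamma_{D'}(Z,Y)\,d\omega^X_{D_\rho}(Z).
\]
Discard the spherical part of the boundary, let $D'$ exhaust $\{t>-h\}$, and then let $\rho\to\infty$. We obtain
\[
g(X+he,Y+he)-g(X,Y)\ge\int_{\R^n}g\big((y,h),Y+he\big)\,k^X(y)\,dy .
\]
This proves the monotonicity. The bound on the derivative follows from Fatou's lemma and Lemma \ref{normal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step1}]
Let $E$ be the set of $y\in\Delta_X$ with $k^X(y)<c_0/|\Delta_X|$, from which we remove a null set carrying the singular part of $\omega^X$. Then $\omega^X(E)<c_0$, so $|E|<\frac14|\Delta_X|$ by (iii). The same holds for $k_*^Y$ on $\Delta_Y$.

Choose $K=K(n)\ge2$ so large that the symmetric difference of $\Delta_X$ and $\Delta_Y$ has measure at most $\frac18|\Delta_X|$ whenever $X=(x,t)$ and $t\ge K|X-Y|$. For such a pair, both kernels are at least $ct^{-n}$ on a common set of measure at least $\frac14|\Delta_X|$. Thus
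\begin{equation}\label{overlap}
\int_{\R^n}k^Xk_*^Y\,dy\ge ct^{-n}.
\end{equation}

Now let $X,Y\in\R^{n+1}$ be arbitrary, with $r=|X-Y|>0$. Since $\Gamma$ is invariant under simultaneous vertical translation of its arguments, we may assume that $X$ has height $Kr$. A monotone function increases by at least the integral of its derivative. Hence Lemma \ref{hadamard} and \eqref{overlap} give
\[
\Gamma(X,Y)\ge g(X+re,Y+re)\ge c\int_0^r(Kr+s)^{-n}\,ds\ge cr^{1-n}=cr^{2-N}.\qedhere
\]
\end{proof}

\section{From the Green function to the resolvent}

From now on the coefficients need not be $t$-independent.

\subsection{The lower bound implies the upper bound}

The selection of points in the next proof is a variant of the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

\begin{lem}\label{upper}
If \eqref{lower} holds, then $\Gamma(X,Y)\le M_0|X-Y|^{2-N}$, with $M_0=M_0(N,\lambda_0,c_0)$.
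\end{lem}

\begin{proof}
Fix $\tau\in(0,\frac12]$ with $2^{N-1}\tau^{N-2}\le c_0/2$. We shall choose $\eta\in(0,\frac1{10})$ small and then $M_0\ge1$ large. Let $m$ be as in \eqref{mdef}, and suppose that $m(X,Y)>M_0$ for some pair.

\smallskip
\emph{Step 1: a nearly extremal pair.} If there are $X',Y'\in B(Y,2|X-Y|)$ with
\[
0<|X'-Y'|\le(1-\eta)|X-Y|\quad\text{and}\quad m(X',Y')>(1+\eta)m(X,Y),
\]
replace $(X,Y)$ by $(X',Y')$ and repeat. The distances decrease geometrically, so all the pairs stay in a bounded set. By \eqref{mdef} the process stops. Our hypotheses are invariant under dilation, so we may assume that the final pair has $|X-Y|=1$. Then $M:=\Gamma(X,Y)>M_0$, and
\begin{equation}\label{envelope}
m(X',Y')\le(1+\eta)M\quad\text{if }X',Y'\in B(Y,2)\text{ and }0<|X'-Y'|\le1-\eta.
\end{equation}

\smallskip
\emph{Step 2: a point near which the Green function is mostly small.} Put
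\[
u=\Gamma(\cdot,Y),\qquad\delta=\tau\eta M^{-1/(N-2)}\le\eta/2.
\]
By the maximum principle for the functions $\Gamma_D(\cdot,Y)$, every sphere about $Y$ of radius less than $1$ contains a point where $u\ge M$. Choose such points $Z_i$ on at least $\eta/(2\delta)$ spheres, whose radii lie in $[1-3\eta,1-2\eta]$ and are $2\delta$ apart. The balls $B(Z_i,\delta)$ are disjoint.

If $u>M/2$ on at least half of each of them, then \eqref{weak} gives $\eta\delta^{N-1}\le CM^{-N/(N-2)}$. This says that $\tau^{N-1}\eta^NM^{1/(N-2)}\le C$, which is false if $M_0$ is large enough in terms of $\eta$ and $\tau$. Hence one of the points, which we call $Z$, satisfies
\[
u(Z)\ge M,\qquad|E|\ge\tfrac12|B(Z,\delta)|,\quad\text{where }E:=B(Z,\delta)\cap\{u\le M/2\}.
\]

\smallskip
\emph{Step 3: a barrier.} Let $B=B(Z,\eta)$ and $v=G_B\one_E$. By \eqref{lower}, $G\one_E(Z)\ge c_0\delta^{2-N}|E|$. On $\partial B$, \eqref{envelope} gives
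\[
G\one_E\le2M(\eta/2)^{2-N}|E|=2^{N-1}\tau^{N-2}\delta^{2-N}|E|\le\tfrac12c_0\delta^{2-N}|E|.
\]
Therefore $v(Z)\ge c\delta^2$, by \eqref{localize}. On the other hand, $V:=\sup v\le C\delta^2$ by Lemma \ref{univ}. Neither constant depends on $\eta$.

By \eqref{envelope} again, $u\le M':=(1+\eta)(1-4\eta)^{2-N}M$ on $\overline B$. So $h=M'-u$ is a non-negative solution in $B$, with $h\ge M/2$ on $E$ and $h(Z)\le C\eta M$. The function $\psi=(\frac M{2V}v-h)_+$ belongs to $W_0^{1,2}(B)$ and vanishes on $E$. By (L1),
\[
\lambda_0\|\nabla\psi\|^2\le\fa\Big(\frac M{2V}v-h,\psi\Big)=\frac M{2V}\int_E\psi=0.
\]
Thus $\psi=0$, and $C\eta M\ge h(Z)\ge Mv(Z)/(2V)\ge cM$. This is a contradiction once $\eta$ is small enough in terms of $N$, $\lambda_0$ and $c_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step2}]
Let $B=B(X,r)$ and $E=B(X,\tau r)$, with $\tau\le\frac12$. By \eqref{localize}, \eqref{lower} and Lemma \ref{upper},
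\[
G_B1(X)\ge G_B\one_E(X)\ge\big(c_0\tau^{2-N}-2^{N-2}M_0\big)r^{2-N}|E|.
\]
For small $\tau=\tau(N,c_0,M_0)$, the right side is at least $cr^2$.
\end{proof}

\subsection{Proof of Proposition \ref{step3}}

For a ball $D$, let $R_s^D=(I+s^2L_D)^{-1}$, where $L_D$ is the Dirichlet realization of $L$. By (L1), these operators preserve positivity, contract $L^2$ and $L^\infty$, and increase with $D$ on non-negative functions. The same is true for $L^*$, so they also contract $L^1$. Let $R_s$ be their limit as $D$ exhausts $\R^N$. The convergence is strong in $L^2$, and also holds for the adjoints. Properties (R1)--(R3) hold in each $D$, and pass to the limit by weak compactness and lower semicontinuity in $W^{1,2}$. It remains to show that the family is diffusive.

\smallskip
\emph{Exponential decay.} This is the familiar passage from exit times to tail estimates; compare \cite{B}. For $B=B(X,r)$ we have $(I+s^2L)G_B1=s^2+G_B1$. Lemma \ref{univ} and \eqref{exit} therefore give
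\begin{equation}\label{c1}
c_0r^2\le G_B1(X)\le(s^2+Cr^2)\,R_s^B1(X).
\end{equation}
Taking $r=s$, we see that $R_s^{B(X,s)}1(X)\ge c_1$ for some $c_1\in(0,1)$.

Let $w\ge0$ solve $w+s^2Lw=0$ near the closure of $B=B(X,s)$. Comparing $w$ with $(1-R_s^B1)\max_{\overline B}w$, we find that $w(X)\le(1-c_1)\max_{\overline B}w$. By iteration, a non-negative solution in $B(X,\rho)$ satisfies
\[
w(X)\le Ce^{-c\rho/s}\sup_{B(X,\rho)}w.
\]
Applied to $w=1-R_s1$ with $\rho\to\infty$, this gives $R_s1=1$. Applied to $w=R_s\one_{E'}$, it gives
\begin{equation}\label{tail}
R_s\one_{E'}(X)\le Ce^{-c\dist(X,E')/s}.
\end{equation}
So $\one_ER_s\one_{E'}$ has exponentially small norm on $L^\infty$, and norm at most $1$ on $L^1$. Interpolation yields \eqref{offdiag}.

\smallskip
\emph{Conservation for the adjoint.} We have assumed \eqref{exit} only for $L$, so this needs a separate argument. It suffices to prove that $\int f\le\int R_sf$ when $0\le f\le1$ has compact support, since the reverse inequality is known.

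Let $D=B(0,\rho)$ with $\rho$ large, and put $\phi=R_s^Df$ and $\chi=R_s^D1$. By \eqref{c1}, $\chi>0$ in $D$ and $\chi\ge c_1$ on $\{|X|=\rho/2\}$. By \eqref{tail}, $\phi\le\eps\chi$ on this sphere, where $\eps=Ce^{-c\rho/s}$. The comparison principle extends this inequality to the shell $\{\rho/2<|X|<\rho\}$. Hence $\psi=2\eps\chi-\phi\in W_0^{1,2}(D)$ is continuous, and is positive in the shell.

Define $\zeta_\delta=1$ for $|X|\le3\rho/4$, and $\zeta_\delta=\min(\psi/\delta,1)$ in the rest of $D$. For small $\delta$ we have $\zeta_\delta\in W_0^{1,2}(D)$, and $\nabla\zeta_\delta$ is a non-negative multiple of $\nabla\psi$ almost everywhere. By (L1),
\[
0\le s^2\fa(\psi,\zeta_\delta)=\int_D\big(2\eps(1-\chi)-(f-\phi)\big)\zeta_\delta.
\]
Letting $\delta\to0$ gives $\int(f-\phi)\le2\eps|D|$. The right side tends to $0$ as $\rho\to\infty$, so $\int f\le\int R_sf$. Thus $R_s^*1=1$. \qed

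\section{The square function estimate and the proof of Theorem \ref{kato}}

Let $(R_s)$ be a diffusive resolvent family. By (R2), $\|R_s\|\le1$. Property (R1) can be rewritten as
\begin{equation}\label{resid}
T_s-T_\sigma=(\sigma^2-s^2)T_sT_\sigma.
\end{equation}
In particular the $T_s$ commute, and $(R_s^*)$ is a diffusive resolvent family for $L^*$. Set
\[
\theta_s=sT_s=s^{-1}(I-R_s).
\]

\begin{lem}[Main Lemma]\label{sq}
For all $u\in W^{1,2}(\R^N)$,
\[
\int_0^\infty\|\theta_su\|^2\,\frac{ds}s\le C\|\nabla u\|^2.
\]
\end{lem}

\begin{proof}
For a dyadic cube $P$, let $W_P=P\times(\ell(P),2\ell(P)]$. These sets partition $\R^N\times(0,\infty)$.

\smallskip
\emph{Step 1: the principal part.} For $\ell(P)<s\le2\ell(P)$, \eqref{offdiag} gives
\begin{equation}\label{local}
\|\theta_sf\|_{L^2(P)}\le\frac C{\ell(P)}\sum_{j\ge1}e^{-c2^j}\|f\|_{L^2(2^jP)}.
\end{equation}
Since $\theta_s1=0$, we may take $f=u-(u)_P$. Poincar\'e's inequality and summation over $P$ yield
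\begin{equation}\label{single}
\|\theta_su\|\le C\|\nabla u\|.
\end{equation}
Let $\gamma_s$ be the vector obtained by applying $\theta_s$ to the coordinate functions. On $P$ we have $\theta_s(a_Pu)=\gamma_s\cdot(\nabla u)_P$. Apply \eqref{local} to $f=u-a_Pu$, and use Lemma \ref{dorr}. This gives
\begin{equation}\label{principal}
\sum_P\iint_{W_P}\big|\theta_su-\gamma_s\cdot(\nabla u)_P\big|^2\,\frac{dX\,ds}s\le C\|\nabla u\|^2.
\end{equation}
By the dyadic Carleson embedding theorem, it now suffices to prove that for every dyadic cube $Q$,
\begin{equation}\label{carleson}
\sum_{P\subset Q}\iint_{W_P}|\gamma_s|^2\,\frac{dX\,ds}s\le C|Q|.
\end{equation}

\smallskip
\emph{Step 2: test functions.} Fix $Q$, with side $\ell$ and center $X_Q$, and a unit vector $\xi$. Let $f\in C_0^\infty(2Q)$ equal $\xi\cdot(X-X_Q)$ on $Q$, with $|f|\le C\ell$ and $|\nabla f|\le C$. Put $w=R_\sigma f$, where $\sigma=\eps\ell$ and $\eps\in(0,1)$. By \eqref{single} and (R2),
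\[
\|f-w\|\le C\eps\ell|Q|^{1/2},\qquad
\lambda_0\|\nabla w\|^2\le\sigma^{-2}\|f-w\|\,\|f\|\le C\eps^{-1}|Q|.
\]
Applying \eqref{trace} to $w-f$, we get $|(\nabla w)_Q-\xi|^2\le C\eps^{1/2}$. Fix $\eps$, depending only on $N$, $\lambda_0$ and $c_0$, so that
\begin{equation}\label{test}
\xi\cdot(\nabla w)_Q\ge\tfrac34,\qquad\|\nabla w\|^2\le C_1|Q|.
\end{equation}
By (R1), $\theta_sw=sR_sT_\sigma f$. Hence $\|\theta_sw\|\le s\sigma^{-2}\|f-w\|\le C(s/\ell)|Q|^{1/2}$. Combining this with \eqref{principal} for $w$, we obtain
\begin{equation}\label{tested}
\sum_{P\subset Q}\iint_{W_P}|\gamma_s\cdot(\nabla w)_P|^2\,\frac{dX\,ds}s\le C|Q|.
\end{equation}

\smallskip
\emph{Step 3: the stopping time of \cite{AHLMT}.} Let $K=8C_1$. Let $\mathcal F$ be the family of maximal dyadic cubes $P\subset Q$ for which
\[
\xi\cdot(\nabla w)_P<\tfrac12\qquad\text{or}\qquad(|\nabla w|)_P>K.
\]
The cubes of the second kind have total measure at most $C_1K^{-2}|Q|$. The integral of $|\nabla w|$ over their union is therefore at most $C_1K^{-1}|Q|=\frac18|Q|$. With $E=Q\setminus\bigcup\mathcal F$, \eqref{test} gives
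\[
\tfrac34|Q|\le\int_Q\xi\cdot\nabla w\le\tfrac12|Q|+\tfrac18|Q|+(C_1|Q|\,|E|)^{1/2}.
\]
Thus $|E|\ge|Q|/(64C_1)$.

Let $\mathcal C_\xi$ be the cone of vectors $\gamma$ with $|\gamma-|\gamma|\xi|\le|\gamma|/(4K)$. If $P\subset Q$ is not contained in a cube of $\mathcal F$, then $\gamma\cdot(\nabla w)_P\ge|\gamma|/4$ for all $\gamma\in\mathcal C_\xi$. By \eqref{tested}, the sum over such $P$ of
\[
\iint_{W_P}\one_{\mathcal C_\xi}(\gamma_s)\,|\gamma_s|^2\,\frac{dX\,ds}s
\]
is at most $C|Q|$. Repeat Steps 2 and 3 in each cube of $\mathcal F$, with the same $\xi$, and continue. The total measure of the stopping cubes decreases geometrically, so the sum over all $P\subset Q$ is at most $C|Q|$. Finally, $\R^N$ is covered by a bounded number of the cones $\mathcal C_\xi$. This proves \eqref{carleson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kato}]
By \eqref{resid}, the map $s\mapsto T_s$ is differentiable in norm, with derivative $-2sT_s^2$. Also $\|T_s\|\to0$ as $s\to\infty$. Hence, for $u,v\in C_0^\infty(\R^N)$,
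\[
\langle T_su,v\rangle=2\int_s^\infty\langle\theta_\sigma u,\theta_\sigma^*v\rangle\,\frac{d\sigma}\sigma.
\]
Lemma \ref{sq}, applied to $L$ and to $L^*$, now gives
\begin{equation}\label{Tbound}
|\langle T_su,v\rangle|\le C\|\nabla u\|\,\|\nabla v\|\qquad\text{uniformly in }s.
\end{equation}
By (R2) and \eqref{Tbound},
\[
\lambda_0\|\nabla R_su\|^2\le\langle T_su,R_su\rangle=\langle T_su,u\rangle-s^2\|T_su\|^2\le C\|\nabla u\|^2.
\]
By \eqref{single}, $R_su\to u$ in $L^2$ as $s\to0$, and so the convergence also holds weakly in $W^{1,2}$. Since $A\in L^2_\loc$, the equation in (R2) gives
\[
\langle T_su,v\rangle=\int A\nabla R_su\cdot\nabla v\ \longrightarrow\ \int A\nabla u\cdot\nabla v.
\]
Thus \eqref{Tbound} holds for the form of $L$ itself. Subtracting the contribution of $A^s$, we conclude that
\[
\Big|\int A^a\nabla u\cdot\nabla v\Big|\le C\|\nabla u\|\,\|\nabla v\|\qquad\text{for all }u,v\in C_0^\infty(\R^N).
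\]
Theorem \ref{MV} gives $[A]\le C$. This proves Theorem \ref{kato}, and with it Theorems \ref{main} and \ref{interior}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. 156 (2002), 633--654.

\bibitem{B} M. T. Barlow, \emph{Diffusions on fractals}, Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem{BKNR} H. Berestycki, A. Kiselev, A. Novikov and L. Ryzhik, \emph{The explosion problem in a flow}, J. Anal. Math. 110 (2010), 31--65.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem{D} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985), 21--31.

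\bibitem{EH} L. Escauriaza and S. Hofmann, \emph{Kato square root problem with unbounded leading coefficients}, Proc. Amer. Math. Soc. 146 (2018), 5295--5310.

\bibitem{HKMP} S. Hofmann, C. Kenig, S. Mayboroda and J. Pipher, \emph{Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators}, J. Amer. Math. Soc. 28 (2015), 483--529.

\bibitem{HLM} S. Hofmann, M. Lacey and A. McIntosh, \emph{The solution of the Kato problem for divergence form elliptic operators with Gaussian heat kernel bounds}, Ann. of Math. 156 (2002), 623--631.

\bibitem{HLMP} S. Hofmann, L. Li, S. Mayboroda and J. Pipher, \emph{The Dirichlet problem for elliptic operators having a BMO anti-symmetric part}, Math. Ann. 382 (2022), 103--168; arXiv:1908.08587.

\bibitem{JK} D. Jerison and C. Kenig, \emph{The Dirichlet problem in non-smooth domains}, Ann. of Math. 113 (1981), 367--382.

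\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000), 231--298.

\bibitem{LP} L. Li and J. Pipher, \emph{Boundary behavior of solutions of elliptic operators in divergence form with a BMO anti-symmetric part}, Comm. Partial Differential Equations 44 (2019), 156--204.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, \emph{Form boundedness of the general second-order differential operator}, Comm. Pure Appl. Math. 59 (2006), 1286--1329.

\bibitem{M} M. Mourgoglou, \emph{On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space}, arXiv:2611.24808.

\bibitem{O} H. Osada, \emph{Diffusion processes with generators of generalized divergence form}, J. Math. Kyoto Univ. 27 (1987), 597--619.

\bibitem{PPU} M. Pasquariello, J. Pipher and M. Ulmer, \emph{The $L^p$ regularity problem for elliptic operators with transversally independent coefficients and BMO antisymmetric part}, arXiv:2611.41677.

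\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{QX} Z. Qian and G. Xi, \emph{Parabolic equations with singular divergence-free drift vector fields}, J. London Math. Soc. 100 (2019), 17--40.

\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v Sver\'ak and A. Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations 252 (2012), 505--540.

\bibitem{S} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--257.

\end{thebibliography}

\end{document}
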